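# Ghost characters are generic: Ng's conjecture for random plats and for torus knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ng's conjecture concerns a map $h^*$ from the character variety of the double branched cover of a knot to the variety of its degree 0 abelian contact homology. Nagasato and Suzuki showed that $h^*$ is surjective but not injective for the 4-bridge knot $T_{4,5}$, and neither surjective nor injective for the 5-bridge knot $T_{5,6}$. We prove that these behaviours are typical. With probability tending to 1, the first holds for a random 4-bridge plat, and the second for a random $n$-bridge plat for each fixed $n\ge5$. The same argument proves the meridional rank conjecture for these random knots. We also determine every fibre of $h^*$ for every knot, and compute the complexified degree 0 abelian contact homology of every torus knot.

## 1. Introduction

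Let $K$ be a knot with group $G(K)$, and fix a diagram with Wirtinger meridians $m_1,m_2,\dots$. The ring $R_K=HC_0^{ab}(K)\otimes\mathbb C$ is generated by the entries of a symmetric matrix $x=(x_{ij})$ indexed by the arcs. Its relations are $x_{ii}=2$ and
$$x_{ak}=x_{ij}x_{ai}-x_{aj} \tag{1}$$
for every arc $a$ and every crossing with overarc $i$ and underarcs $j,k$. Let $F_2(K)$ be the set of complex solutions. The *rank* of a point of $F_2(K)$ is its rank as a matrix.

The fundamental group of the double branched cover $\Sigma_2K$ is the subgroup of even words in $G(K)/\langle\!\langle m_1^2\rangle\!\rangle$. Let $X(\Sigma_2K)$ be its $\mathrm{SL}_2(\mathbb C)$-character variety. The map
$$h^*:X(\Sigma_2K)\to F_2(K),\qquad \chi\mapsto\big(\chi(m_im_j)\big),$$
is dual to a homomorphism $h:R_K\to\mathbb C[X(\Sigma_2K)]$. Ng [Ng, Conjecture 5.7] conjectured that $h$ is an isomorphism. Modulo nilpotents, this says that $h^*$ is an isomorphism.

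A *ghost character* is a point of $F_2(K)$ that does not come from a trace-free character of $G(K)$. By [Na], $x$ comes from one exactly when its matrix of $3\times3$ minors has the form $2yy^T$. Ghost characters are therefore the points of rank at least 4.

### Previous results

* Ng [Ng] proved the conjecture for 2-bridge knots.
* Cornwell [C3] proved that $h^*$ is an isomorphism if all points have rank at most 3, in particular if the bridge number is at most 3. He proved that a point of rank at least 5 obstructs the conjecture. He also noted that the largest rank for $T_{p,q}$ is $\min(p,q)$; see also [C1].
* Nagasato [Na] proved that $h^*$ is an isomorphism exactly when there are no ghost characters, and that the fibre over a ghost character has either zero or two points.
* Nagasato and Suzuki [NS] proved that $h^*$ is surjective but not injective for $T_{4,5}$, and neither surjective nor injective for $T_{5,6}$.

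These counterexamples are special knots. Our main theorem shows that the conjecture fails generically as soon as there are more than three bridges.

### New results

Let $\mu$ be a probability measure on the braid group $B_{2n}$ whose support contains the identity and generates the group. Let $K_\ell$ be the plat closure of a product of $\ell$ independent $\mu$-random braids, conditioned on being a knot.

**Theorem 1.** *Fix $n\ge4$. With probability tending to $1$ as $\ell\to\infty$, the set $F_2(K_\ell)$ has a point of rank $r$ for every $r$ with $4\le r\le n$. Consequently, with probability tending to $1$:*

1. *if $n=4$, then $h^*$ is surjective but not injective;*
2. *if $n\ge5$, then $h^*$ is neither surjective nor injective;*
3. *the meridional rank and the bridge number of $K_\ell$ both equal $n$.*

The meridional rank is the least number of meridians that generate $G(K)$. The Cappell–Shaneson conjecture says that it equals the bridge number. This is known for many special families (see [BKP] and the introduction of [GGLW]), but I know of no earlier proof for random plats.

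**Theorem 2.** *For every knot, the fibre of $h^*$ over a point of rank $r$ has one point if $r\le3$, has two points if $r=4$, and is empty if $r\ge5$. The image of $h$ is exactly the ring of functions invariant under the covering involution.*

The new case of the fibre count is $r=4$. It decides the alternative in [Na] for every ghost character.

**Theorem 3.** *Let $p,q\ge2$ be coprime with $q$ odd. Put $P=\lfloor(p-1)/2\rfloor$ and $Q=(q-1)/2$. Then $F_2(T_{p,q})$ has $\binom Pk\binom Qk$ points of rank $2k+1$. It has $\binom P{k-1}\binom Qk$ points of rank $2k$ if $p$ is even, and none if $p$ is odd. The ring $R_{T_{p,q}}$ is reduced, and is a product of*
$$\binom{\lfloor p/2\rfloor+\lfloor q/2\rfloor}{\lfloor p/2\rfloor}$$
*copies of $\mathbb C$. Hence:*

* *$h^*$ is surjective if and only if $\min(p,q)\le4$;*
* *$h^*$ is injective if and only if $pq$ is odd or $\min(p,q)\le3$;*
* *Ng's original conjecture, without dividing by nilpotents, holds if and only if $\min(p,q)\le3$.*

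### Method

Points of $F_2(K)$ are orthogonal representations that send meridians to reflections. This is the orthogonal case of Cornwell's correspondence [C2]. To prove Theorem 1 we find such representations over $\mathbb F_p$ and lift them to characteristic zero.

The idea of counting finite quotients of random manifolds through alternating monodromy is due to Dunfield and Thurston [DT]. Their monodromy theorem, like that of Roberts and Venkatesh [RV], fixes a finite group and lets the surface grow. We need a fixed number of strands and arbitrarily large $p$, and Theorem 8 provides this. Its use of cycles of length $p$ was suggested by the work of Meiri and Puder on the Markoff surface [MP]. It depends on the classification of finite simple groups through a theorem of Liebeck and Saxl [LS].

## 2. Reflections and the fibres of $h^*$

In a space with a nondegenerate symmetric bilinear form, call $v$ a *root* if $v\cdot v=2$. Put
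$$s_v(w)=w-(v\cdot w)v,\qquad v*w=-s_v(w).$$
Then $v*(v*w)=w$ and $s_{v*w}=s_vs_ws_v$. A subspace invariant under $s_v$ either contains $v$ or is orthogonal to $v$.

All meridians of a knot are conjugate. It follows that an orthogonal representation of $G(K)$ sending meridians to reflections is irreducible exactly when the roots of those reflections span the space.

**Lemma 4.** *The points of rank $r$ in $F_2(K)$ correspond bijectively to the conjugacy classes of irreducible representations $G(K)\to O_r(\mathbb C)$ that send meridians to reflections. The rank of a point is at most the meridional rank of $K$.*

*Proof.* A symmetric matrix of rank $r$ is the Gram matrix of vectors $v_i$ spanning $\mathbb C^r$, and these are unique up to $O_r(\mathbb C)$. The relations (1) say that $v_k=v_i*v_j$ at each crossing. So $m_i\mapsto s_{v_i}$ is an irreducible representation.

Conversely, given such a representation, choose a root $v_i$ for the image of each $m_i$. Travelling along the knot, choose the signs so that $v_k=v_i*v_j$ at all crossings but one. The sign of the overarc root is immaterial here, and the choice is unique up to one global sign. In the Clifford algebra with $v^2=\frac12v\cdot v$, roots are involutions and satisfy $vwv^{-1}=v*w$. Any one Wirtinger relation follows from the others, so the relation also holds at the last crossing.

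Finally, the roots of a generating set of meridians span a nonzero invariant subspace, hence all of $\mathbb C^r$. ∎

### Proof of Theorem 2

We identify the roots in dimension 4 with $\mathrm{SL}_2$, as Fan and Whang do for surfaces [FW]. Give $M_2(\mathbb C)$ the form $A\cdot B=\operatorname{tr}A\operatorname{tr}B-\operatorname{tr}AB$. Its roots are the elements of $\mathrm{SL}_2(\mathbb C)$. For roots, the Cayley–Hamilton theorem gives
$$A\cdot B=\operatorname{tr}(A^{-1}B),\qquad A*B=AB^{-1}A.$$

Given $\rho:\pi_1(\Sigma_2K)\to \mathrm{SL}_2(\mathbb C)$, put $A_i=\rho(m_1m_i)$. Then $h^*(\chi_\rho)$ is the Gram matrix of the $A_i$, so it has rank at most 4.

Conversely, let $x\in F_2(K)$ have rank $r\le4$. Embed $\mathbb C^r$ isometrically in $M_2(\mathbb C)$. This gives matrices $A_i\in\mathrm{SL}_2(\mathbb C)$ with Gram matrix $x$ and with $A_k=A_iA_j^{-1}A_i$ at each crossing. Hence
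$$m_i\mapsto\begin{pmatrix}0&A_i^{-1}\\A_i&0\end{pmatrix}$$
defines a representation of $G(K)/\langle\!\langle m_1^2\rangle\!\rangle$. On even words, its upper left block is a representation $\rho$ with $\rho(m_im_j)=A_i^{-1}A_j$. Thus $h^*(\chi_\rho)=x$.

It remains to count the nonempty fibres. Again put $A_i=\rho(m_1m_i)$, let $A_i^0$ be its traceless part, and set $\delta_{ijk}=\operatorname{tr}(A_i^0A_j^0A_k^0)$. The ring $\mathbb C[X(\Sigma_2K)]$ is generated by traces of products of at most three of the $A_i$. It is therefore generated by the $x_{ij}$ and the $\delta_{ijk}$.

The $A_i^0$ have Gram matrix $x^0=(x_{ij}-\frac12x_{1i}x_{1j})$, which has rank $r-1$. The trace of a triple product is a nonzero alternating trilinear form on the three-dimensional space $\mathfrak{sl}_2$. So $\delta_{ijk}\delta_{abc}$ is a fixed nonzero multiple of the corresponding $3\times3$ minor of $x^0$. Thus $x$ determines the vector $\delta$ up to sign, and $\delta=0$ exactly when $r\le3$.

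The covering involution is conjugation by $m_1$. It inverts every $A_i$, so it fixes $x$ and negates $\delta$. Both assertions follow. ∎

## 3. Braid monodromy over $\mathbb F_p$

Fix $4\le r\le n$ and put $\Gamma=B_{2n}$. Over $\mathbb Z[1/2]$, let $\mathbf S$ be the smooth quadric of roots for the standard form in dimension $r$. Define
$$\mathbf M=\{(v_1,\dots,v_{2n})\in\mathbf S^{2n}: s_{v_1}\cdots s_{v_{2n}}=1\}.$$
Let $\mathbf L\subset\mathbf M$ be the locus where $v_{2i}=\pm v_{2i-1}$ for all $i$. It is a disjoint union of $2^n$ copies of $\mathbf S^n$.

The group $\Gamma$ acts on $\mathbf M$ by the Hurwitz action: $\sigma_i$ replaces $(v_i,v_{i+1})$ by $(v_i*v_{i+1},v_i)$. So we may *slide* an entry $v$, unchanged, to any position, and each entry $w$ that it passes becomes $v*w$. In particular, for any increasing list of positions there is a fixed braid that brings those entries, unchanged, to the front.

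Let $p\ge11$ be prime and put $V=\mathbb F_p^r$. Let $\Omega$ be the set of tuples in $\mathbf M(\mathbb F_p)$ whose reflections generate an irreducible group, taken modulo $O(V)$ and modulo sign changes of entries. The entries of such a tuple span $V$. The group $\Gamma$ acts on $\Omega$. Let $L\subset\Omega$ consist of the classes of tuples in $\mathbf L$.

Call a pair of roots $v,w$ *parabolic* if $v\cdot w=\pm2$ and $v\ne\pm w$. Let $H\subset\Omega$ consist of the classes whose first two entries form a parabolic pair.

### The cycles of $\sigma_1$

The braid $\sigma_1$ preserves $x=v_1\cdot v_2$ and acts on the first two entries through the matrix
$$C(x)=\begin{pmatrix}x&-1\\1&0\end{pmatrix}.$$
There are three cases.

**(a)** If $v_1=\pm v_2$, then $\sigma_1$ fixes the class.

**(b)** If $x=\lambda+\lambda^{-1}\ne\pm2$, then $C(x)^j=\pm I$ whenever $\lambda^{2j}=1$. So the cycle length divides $(p-1)/2$ for the $(p-3)/2$ values of $x$ with $\lambda\in\mathbb F_p$. It divides $(p+1)/2$ for the other $(p-1)/2$ values. It divides 2 if $x=0$, and divides 3 if $x=1$.

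**(c)** On $H$, choose signs so that $x=2$, and put $u=v_1-v_2\ne0$. Then $u$ is orthogonal to $v_1$ and $v_2$, and
$$\sigma_1^t\mathbf v=(v_1+tu,\ v_2+tu,\ v_3,\dots,v_{2n}). \tag{2}$$
Some $v_j$ has $u\cdot v_j\ne0$. The class invariant $((v_2+tu)\cdot v_j)^2$ is then nonconstant in $t$, so the cycle length is $p$.

Thus $H$ is exactly the union of the $p$-cycles of $\sigma_1$. Call a tuple as in (c) *good* if $u\cdot v_j\neq0$ for all $j\ge3$.

**Lemma 5.** *Every tuple as in (c) can be made good by a braid in $\langle\sigma_3,\dots,\sigma_{2n-1}\rangle$.*

*Proof.* For $j\ge3$, call $v_j$ *live* if $u\cdot v_j\ne0$, and *dead* otherwise. There is at least one live entry. Use the subgroup to minimize the number of dead entries.

Suppose that a dead entry $w$ and a live entry $v$ have $v\cdot w\ne0$. Slide $w$ next to $v$. This changes the status of no entry. Now slide $v$ past $w$. This replaces $w$ by the live entry $v*w$, contradicting minimality. So every dead entry is orthogonal to the span $U$ of the live entries.

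It follows that $U$ is invariant under $s_{v_j}$ for all $j\ge3$. By the product relation, it is invariant under $s_{v_1}s_{v_2}$. For a live entry $v$ we therefore have
$$s_{v_1}s_{v_2}v-v=-(u\cdot v)v_1+(v_2\cdot v)u\in U.$$
Pairing this with a dead entry $w$ gives $v_1\cdot w=0$, and hence $v_2\cdot w=0$. The dead entries are thus orthogonal to all the other entries. They span an invariant subspace of $u^\perp$, so by irreducibility there are none. ∎

**Lemma 6.** *Let $y\in H$ and $y'\in\Omega$. Suppose that for every $g\in\Gamma$ we have $gy\in H$ if and only if $gy'\in H$. Then $y=y'$.*

*Proof.* Call tuples $\mathbf v,\mathbf v'$ *matched* if, for every $g\in\Gamma$, the tuples $g\mathbf v$ and $g\mathbf v'$ have parabolic pairs in the same positions. By sliding, representatives of $y$ and $y'$ are matched.

*Claim.* Let $\mathbf v,\mathbf v'$ be matched and let $i<j<l$. Suppose that the pair $v_i,v_j$ is parabolic and that $v_i\cdot v_j=v_i'\cdot v_j'=2\epsilon$, where $\epsilon=\pm1$. Then one of the following holds:

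* (i) $v_j\cdot v_l=\epsilon\,v_i\cdot v_l$ and $v'_j\cdot v'_l=\epsilon\,v'_i\cdot v'_l$;
* (ii) $(v_i\cdot v_l,\ v_j\cdot v_l)=\pm(v'_i\cdot v'_l,\ v'_j\cdot v'_l)$.

To prove the claim, slide entries and change signs so that $(i,j,l)=(1,2,3)$ and $\epsilon=1$. With the notation of (2), put
$$f(t)=(v_2+tu)\cdot v_3,\qquad f'(t)=(v'_2+tu')\cdot v'_3.$$
If both functions are constant, then (i) holds. Otherwise we may assume by symmetry that $f$ is nonconstant. Then $v_3\notin u^\perp$, so $v_3\neq\pm(v_2+tu)$ for all $t$. The pair $v_2+tu,\ v_3$ is therefore parabolic for exactly the two values of $t$ with $f(t)=\pm2$.

If $f'$ were constant, the primed pair would be parabolic either for no $t$ or for at least $p-2$ values of $t$. So $f'$ is also a nonconstant affine function, and it takes the values $\pm2$ at the same two points. Hence $f'=\pm f$. Evaluating at $t=1$ and $t=0$ gives (ii). This proves the claim.

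By Lemma 5 we may assume that $\mathbf v$ is good. Choose signs so that $v'_1\cdot v'_2=2$. Apply the claim to $(1,2,l)$ for each $l\ge3$. Case (i) is excluded by goodness. After changing the signs of the $v'_l$, we obtain
$$v_i\cdot v_l=v'_i\cdot v'_l\qquad(i=1,2;\ \text{all } l).$$
These equalities persist under powers of $\sigma_1$.

Now fix $3\le j<l$. The pair $v_2+tu,\ v_j$ is parabolic for two values of $t$. For at least one of them, $(v_2+tu)\cdot v_l\ne0$. Apply $\sigma_1^t$ to both tuples, and then apply the claim to $(2,j,l)$. In case (ii) the sign must be $+$, so in both cases $v_j\cdot v_l=v'_j\cdot v'_l$.

The two tuples span $V$ and have the same Gram matrix. They therefore differ by an element of $O(V)$. ∎

**Lemma 7.** *The group $\Gamma$ acts primitively on every orbit $O\subset\Omega$ that meets $H$.*

*Proof.* Consider an invariant partition of $O$ into blocks of size greater than one. By Lemma 6, some block $\Delta$ meets both $H$ and its complement. The subgroup in Lemma 5 preserves $H$, so we may assume that $\Delta$ also contains the class of a good tuple $\mathbf v$.

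The element $\sigma_1^{(p^2-1)/4}$ fixes every point outside $H$, so it stabilizes $\Delta$. Its exponent is prime to $p$. Hence $\Delta$ contains the whole cycle (2), and $\sigma_1$ stabilizes $\Delta$.

For $j\ge3$, let $g_j$ slide the $j$th entry to the third position, and put
$$\theta_j=g_j^{-1}\sigma_2g_j=\sigma_2^{-1}\cdots\sigma_{j-2}^{-1}\,\sigma_{j-1}\,\sigma_{j-2}\cdots\sigma_2 .$$
Along the cycle (2), the product $(v_2+tu)\cdot v_j$ takes the value 0 and the value 1. By (b), applied to $\sigma_2$, each of $\theta_j^2$ and $\theta_j^3$ fixes a point of $\Delta$. So $\theta_j$ stabilizes $\Delta$.

The elements $\sigma_1,\theta_3,\dots,\theta_{2n}$ generate $\Gamma$. Hence $\Delta=O$. ∎

We use the following result.

**Liebeck–Saxl theorem** [LS]. *Suppose that a finite primitive permutation group $G$ has a nonidentity element that moves fewer than one third of the points. Then $(A_a)^c\le G\le S_a\wr S_c$, acting on $c$-tuples of $b$-element subsets of an $a$-element set, where $a\ge5$, $1\le b\le a/2$ and $c\ge1$.*

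**Theorem 8.** *Let $\mathcal O$ be the set of orbits in $\Omega$ that meet both $H$ and $L$. The permutation group induced by $\Gamma$ on their union contains $\prod_{O\in\mathcal O}\operatorname{Alt}(O)$.*

*Proof.* Fix $O\in\mathcal O$, and let $G$ be the group induced on $O$.

*Step 1: three elements with disjoint supports.* Each cycle length of $\sigma_1$ divides one of the pairwise coprime numbers $p$, $(p-1)/2$, $(p+1)/2$. Grouping the cycles accordingly expresses $\sigma_1|_O$ as a product of three of its powers, with disjoint supports.

The first factor is nontrivial because $O$ meets $H$. For the other two, take a good tuple in $O$. Along (2), the product of the second and third entries takes every value in $\mathbb F_p$. If $\sigma_2$ fixes the class of $\sigma_1^t\mathbf v$, then comparing the products of the first and third entries gives $(v_1+tu)\cdot v_3=\pm2$. This holds for only two values of $t$. Since $(p-3)/2>2$, the braid $\sigma_2$ has nontrivial cycles of both kinds described in (b). So does its conjugate $\sigma_1$.

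All three factors are thus nontrivial. Moreover, $\sigma_1$ fixes a point of $O\cap L$. So one of the factors moves fewer than $|O|/3$ points. By Lemma 7, the Liebeck–Saxl theorem applies to $G$.

*Step 2: $b=c=1$.* Suppose that $c\ge2$. If $g\in G$ lies outside the base group $(S_a)^c$, its fixed tuples satisfy a relation $y_i=\phi(y_j)$, where $i\ne j$ and $\phi$ is a bijection. So $g$ moves at least $4/5$ of all tuples. It also moves some tuple with any one prescribed coordinate. Its support therefore meets the support of every nonidentity element, whether outside or inside the base group.

Hence the three factors of $\sigma_1$ lie in the base group. The conjugates of $\sigma_1$ generate $G$, so $G$ lies in the base group. Then $G$ preserves the partition by first coordinate, which contradicts primitivity. Thus $c=1$.

Suppose that $b\ge2$. Given nonidentity $g,g'\in S_a$, choose $i\neq gi$ and $j\ne g'j$. Since $2\le b\le a-2$, some $b$-set contains exactly one of $i,gi$ and exactly one of $j,g'j$. Both $g$ and $g'$ move this set, which contradicts Step 1. Thus $b=1$, and $G\supseteq\operatorname{Alt}(O)$.

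*Step 3: different orbits.* The commutator subgroup $[\Gamma,\Gamma]$ induces a subdirect product of the nonabelian simple groups $\operatorname{Alt}(O)$, $O\in\mathcal O$. If this is not the full product, then its projection to some two factors is the graph of an isomorphism $\operatorname{Alt}(O)\to\operatorname{Alt}(O')$.

Since $|O|\ge p>6$, this isomorphism is induced by a bijection $\phi:O\to O'$, which is the unique $[\Gamma,\Gamma]$-equivariant bijection. By uniqueness and the normality of $[\Gamma,\Gamma]$, the map $\phi$ is $\Gamma$-equivariant. It therefore preserves the $p$-cycles of $\sigma_1$. For $y\in H\cap O$, the distinct points $y$ and $\phi(y)$ now contradict Lemma 6. ∎

## 4. Proof of Theorem 1

Keep the notation of Section 3, and put
$$d=n(r-1)-\binom r2,\qquad \mathfrak g=\mathfrak{so}(V)=\textstyle\bigwedge^2V.$$
All implied constants depend only on $n$.

### 4.1. Lifting to characteristic zero

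Let $\mathbf v$ represent a point of $\Omega$. The product map $\mathbf S^{2n}\to SO_r$ has surjective differential at $\mathbf v$. Indeed, varying $v_i$ contributes the subspace $v_i'\wedge V$ of $\mathfrak g$, where $v_i'=s_{v_1}\cdots s_{v_{i-1}}v_i$, and the $v_i'$ span $V$.

So $\mathbf M$ is smooth over $\mathbb Z_p$ at $\mathbf v$, of relative dimension $2d+\binom r2$. The scheme $\mathbf L$ is smooth of relative dimension $d+\binom r2$. Both $O(V)$ and $\mathfrak g$ act freely on spanning tuples. Taking tangent spaces over $\mathbb F_p$, we get a space
$$T_{\mathbf v}=T_{\mathbf v}\mathbf M/\mathfrak g\mathbf v$$
of dimension $2d$.

This space carries the usual symplectic form (compare [G]), which we recall. The tuple $\mathbf v$ defines a representation of the orbifold group
$$\Pi=\langle \gamma_1,\dots,\gamma_{2n}\mid \gamma_i^2,\ \gamma_1\cdots \gamma_{2n}\rangle.$$
First-order deformations of a reflection as an orthogonal involution correspond exactly to first-order deformations of its root. Hence $T_{\mathbf v}=H^1(\Pi;\mathfrak g)$.

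The even subgroup of $\Pi$ is the fundamental group of a closed oriented surface, and the deck involution preserves the orientation. Since $p$ is odd, $T_{\mathbf v}$ is the invariant part of the first cohomology of this surface with coefficients in $\mathfrak g$, and the trace form on $\mathfrak g$ is nondegenerate. By Poincaré duality, the cup product is a symplectic form on $T_{\mathbf v}$. Braids act by orientation-preserving automorphisms of $\Pi$, so their differentials preserve these forms.

If $\mathbf v\in\mathbf L$, then $\Lambda_{\mathbf v}=T_{\mathbf v}\mathbf L/\mathfrak g\mathbf v$ has dimension $d$. Its classes are pulled back from $\Pi/\langle\!\langle\gamma_{2i-1}\gamma_{2i}\rangle\!\rangle$. This group is a free product of groups of order 2, so its second cohomology with coefficients in $\mathbb F_p$ vanishes. Thus $\Lambda_{\mathbf v}$ is Lagrangian.

For each $y\in L$, fix a representative
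$$\mathbf v=(w_1,w_1,w_2,w_2,\dots,w_n,w_n). \tag{3}$$
Say that a braid $\beta$ is *transverse at $y$* if $\beta y\in L$ and $d\beta(\Lambda_{\mathbf v})\cap\Lambda_{\beta\mathbf v}=0$.

**Lemma 9.** *If $\beta$ is transverse at some $y\in L$ and its plat closure is a knot $K$, then $F_2(K)$ has a point of rank $r$.*

*Proof.* The tangent spaces of $\mathbf L$ and $\beta^{-1}\mathbf L$ at $\mathbf v$ together span that of $\mathbf M$. All three schemes are smooth over $\mathbb Z_p$ at $\mathbf v$, so $\mathbf L\cap\beta^{-1}\mathbf L$ is also smooth there. By Hensel's lemma, $\mathbf v$ lifts to a $\mathbb Z_p$-point $\tilde{\mathbf v}$ of this intersection.

Label the strands at one end of $\beta$ by the reflections in the entries of $\tilde{\mathbf v}$, and propagate the labels by the Wirtinger relations. The labels agree across all caps and cups, because $\tilde{\mathbf v}$ and $\beta\tilde{\mathbf v}$ lie in $\mathbf L$. We obtain a representation $G(K)\to O_r(\mathbb Q_p)$ that sends meridians to reflections. Their roots span, since they span modulo $p$. Choose a field embedding $\mathbb Q_p\hookrightarrow\mathbb C$ and apply Lemma 4. ∎

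### 4.2. Counting points

Let $L^*$ be the set of $y\in L$ whose orbit meets $H$ and whose representative (3) satisfies $w_i\cdot w_j\ne\pm2$ for all $i\ne j$.

**Lemma 10.** *There is a constant $c_1>0$ such that $|L^*|^2\ge c_1|\Omega|$ for all sufficiently large $p$.*

*Proof.* By the computation in Section 4.1, the locus of spanning tuples in $\mathbf M$ has dimension $2d+\binom r2$. It is defined independently of $p$, so it has $O(p^{2d+\binom r2})$ points over $\mathbb F_p$. Since $|O(V)|\asymp p^{\binom r2}$, we get $|\Omega|\ll p^{2d}$. It suffices to prove that $|L^*|\gg p^d$.

Consider the tuples of roots $(w_1,\dots,w_n)$ with the following properties:

* they span $V$, and $w_i\cdot w_j\notin\{0,\pm2\}$ for $i\ne j$;
* $E=\langle w_1,w_2,w_3\rangle$ is nondegenerate of dimension 3;
* $s_{w_1}s_{w_2}$ has order greater than 5;
* $w_4\notin E$, and the orthogonal projection $w$ of $w_4$ to $E$ has $w\cdot w\ne0$.

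Because $4\le r\le n$, each condition holds on a nonempty open subset, defined over $\mathbb Q$, of the geometrically irreducible variety $\mathbf S^n$. By the Lang–Weil estimate, there are $(1+o(1))p^{n(r-1)}$ such tuples. By the first condition, their reflections generate irreducible groups. Their doubles (3) therefore give $\gg p^d$ points of $L$. We show that the orbit of each of these points meets $H$.

Let $J$ be the group generated by $-s_{w_1},-s_{w_2},-s_{w_3}$. Its image in $SO(E)\cong\mathrm{PGL}_2(\mathbb F_p)$ is irreducible on $E$ and has an element of order greater than 5. By Dickson's classification, a subgroup of $\mathrm{PGL}_2(\mathbb F_p)$ that does not contain $\mathrm{PSL}_2(\mathbb F_p)$ is cyclic, dihedral, contained in a Borel subgroup, or one of $A_4,S_4,A_5$. The first three kinds preserve a line in $E$. So the image of $J$ contains $\mathrm{PSL}_2(\mathbb F_p)$.

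By Witt's theorem, $SO(E)$ is transitive on the vectors of any given nonzero norm. Their stabilizers are maximal tori, which are not contained in $\mathrm{PSL}_2(\mathbb F_p)$. So $J$ is also transitive on these vectors.

The nondegenerate plane $E\cap w_1^\perp$ contains a vector $z$ with $z\cdot z=w\cdot w-2$. Choose $g\in J$ with $gw=w_1+z$. Then $gw_4\cdot w_1=2$ and $gw_4\notin E$, so the pair $w_1,gw_4$ is parabolic.

Finally, two equal adjacent entries can slide together past any entry without changing it. Sliding $w_i$ past them applies $-s_{w_i}$ to both. So some braid replaces $(w_4,w_4)$ in (3) by $(gw_4,gw_4)$ and leaves the other entries alone. The resulting tuple contains a parabolic pair, so its orbit meets $H$. ∎

### 4.3. Achieving transversality

**Lemma 11.** *Let $N$ be a normal subgroup of $\Gamma$ of finite index prime to $p$, and let $y\in L^*$. There is a set $Q_y\subset N$ of at most $D=(2n)^{2d}$ braids fixing $y$, with the following property: whenever $\beta y\in L$, there is $g\in Q_y$ such that $\beta g$ is transverse at $y$.*

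*Proof.* Let $\mathbf v$ be the representative (3), and put $e=[\Gamma:N](p^2-1)$. For positions $i<j$ in different pairs of (3), let $g_{ij}$ slide those entries to the front. Set
$$t_{ij}=g_{ij}^{-1}\sigma_1^eg_{ij}\in N.$$
Let $\varphi_{ij}$ be the differential of the function $v_i\cdot v_j$, regarded as a linear form on $T_{\mathbf v}$.

Write $x=v_i\cdot v_j=\lambda+\lambda^{-1}\ne\pm2$. Then $C(x)^e=I$, so $t_{ij}$ fixes $\mathbf v$. The derivative of $C(x)^e$ with respect to $x$ is nonzero at this point, because the eigenvalue $\lambda^e$ has derivative $e/(\lambda-\lambda^{-1})\neq0$. Whenever $\varphi_{ij}\ne0$, we therefore have
$$dt_{ij}(\eta)=\eta+\varphi_{ij}(\eta)\,\xi_{ij},$$
where $dg_{ij}(\xi_{ij})$ is a nonzero tangent vector that moves only the first two entries. It is nonzero because $v_i$ and $v_j$ are linearly independent.

This vector remains nonzero modulo the action of $\mathfrak g$. Indeed, the plane $\langle v_i,v_j\rangle$ is the image of $s_{v_i}s_{v_j}-1$. By the product relation, it lies in the span of the other entries of $g_{ij}\mathbf v$. Those entries therefore span $V$, and no nonzero element of $\mathfrak g$ kills them all. Since $dt_{ij}$ is symplectic, it follows that $\ker\varphi_{ij}=\xi_{ij}^\perp$.

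The forms $\varphi_{ij}$ have common kernel zero. To see this, note that the product of the two equal entries of a pair has zero differential automatically. A vector in the common kernel therefore preserves the whole Gram matrix to first order. As $\mathbf v$ spans $V$, such a vector lies in $\mathfrak g\mathbf v$. Consequently the $\xi_{ij}$ span $T_{\mathbf v}$.

Put $\Lambda'=d\beta^{-1}(\Lambda_{\beta\mathbf v})$. Suppose that $\Lambda$ is a Lagrangian with $\Lambda\cap\Lambda'\ne0$. Choose
$$\xi_{ij}\notin\Lambda+\Lambda'=(\Lambda\cap\Lambda')^\perp.$$
Then
$$dt_{ij}(\Lambda)\cap\Lambda'=\Lambda\cap\Lambda'\cap\xi_{ij}^\perp,$$
which has smaller dimension than $\Lambda\cap\Lambda'$. Starting from $\Lambda_{\mathbf v}$, at most $d$ such steps make the intersection zero. So we may take for $Q_y$ the set of products of at most $d$ of the $t_{ij}$. ∎

### 4.4. The probability estimate

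Let $U_p$ be the set of braids that are transverse at some point of $L^*$. It is a union of cosets of the kernel $N_p$ of the action of $\Gamma$ on the finite set $\mathbf M(\mathbb F_p[\varepsilon]/(\varepsilon^2))$. For unions of cosets of a normal subgroup of finite index, *density* means proportion in the finite quotient.

**Proposition 12.** *There is a constant $c>0$, depending only on $n$, with the following property. For every normal subgroup $N\le\Gamma$ of finite index and every sufficiently large prime $p$, the set $U_p$ has density at least $c$ in every coset of $N$.*

*Proof.* Take $p$ large enough for Lemma 10 and prime to $[\Gamma:N]$. Choose $\beta$ uniformly in a given coset of $N$, modulo $N\cap N_p$.

Consider the action on the union of the orbits in $\mathcal O$. The image of $N$ is normal of index prime to $p$ in the image of $\Gamma$, so it contains all elements of order $p$ in that image. Each $\operatorname{Alt}(O)$ is generated by $p$-cycles. By Theorem 8, the image of $N$ therefore contains $\prod_O\operatorname{Alt}(O)$.

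It follows that for $y\in L^*$ the point $\beta y$ is uniform in the orbit of $y$. For distinct $y,y'\in L^*$, the pair $(\beta y,\beta y')$ is uniform among the pairs of distinct points in the respective orbits.

Let $Y$ be the number of $y\in L^*$ with $\beta y\in L^*$. Let $Z\le Y$ be the number of these at which $\beta$ is transverse. Put $a_O=|L^*\cap O|$. By the Cauchy–Schwarz inequality and Lemma 10,
$$\nu:=\mathbb EY=\sum_{O\in\mathcal O}\frac{a_O^2}{|O|}\ge\frac{|L^*|^2}{|\Omega|}\ge c_1 .$$
Also
$$\mathbb E[Y(Y-1)]=\sum_{O\ne O'}\frac{a_O^2a_{O'}^2}{|O||O'|}+\sum_O\frac{a_O^2(a_O-1)^2}{|O|(|O|-1)}\le\nu^2 .$$

For $g\in N$, the braids $\beta g$ and $\beta$ have the same distribution. By Lemma 11 and a union bound over $Q_y$, each $y$ is counted by $Z$ with probability at least $D^{-1}\,\mathbb P(\beta y\in L^*)$. So $\mathbb EZ\ge\nu/D$, and
$$\mathbb P(Z>0)\ge\frac{(\mathbb EZ)^2}{\mathbb E[Z^2]}\ge\frac{\nu^2}{D^2(\nu+\nu^2)}\ge\frac{c_1}{D^2(1+c_1)}=:c.\qquad∎$$

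*Proof of Theorem 1.* Fix $r$. Choose primes $p_1,p_2,\dots$ successively, obtaining $p_{j+1}$ from Proposition 12 with $N=N_{p_1}\cap\dots\cap N_{p_j}$. By induction, the complement of $U_{p_1}\cup\dots\cup U_{p_j}$ is a union of cosets of $N_{p_1}\cap\dots\cap N_{p_j}$ and has density at most $(1-c)^j$.

The hypotheses on $\mu$ imply that the random walk equidistributes in every finite quotient of $\Gamma$. Whether the plat closure is a knot depends only on the permutation of the braid, so the probability of this event tends to a constant $\kappa>0$. By Lemma 9,
$$\limsup_{\ell\to\infty}\ \mathbb P\big(F_2(K_\ell)\text{ has no point of rank }r\big)\le(1-c)^j/\kappa$$
for every $j$. The limit is therefore zero. Summing over the finitely many values of $r$ proves the first assertion.

By Lemma 4, the rank of any point is at most the meridional rank. The meridional rank is at most the bridge number, which is at most $n$. A point of rank $n$ thus gives assertion 3. Assertions 1 and 2 follow from this bound and Theorem 2. ∎

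## 5. Torus knots: proof of Theorem 3

In this section $p$ and $q$ are the parameters of the torus knot. Write
$$G(T_{p,q})=\langle a,b\mid a^p=b^q\rangle,\qquad z=a^p.$$
The element $z$ is central and peripheral. If $uq-vp=1$, then $a^ub^{-v}$ is a meridian, which we may take to be $m_1$. Since $q$ is odd, we may choose $v$ even. Then $u$ is odd.

### The points

Let $\rho$ be a representation as in Lemma 4. By Schur's lemma, $\rho(z)=\zeta\in\{\pm1\}$. The matrices $A=\rho(a^u)$ and $B=\rho(b^v)$ satisfy
$$A^p=\zeta,\qquad B^q=1,\qquad AB^{-1}\text{ is a reflection}.$$
Conversely, such data come from a unique representation, given by $a\mapsto A^q$ and $b\mapsto\zeta B^{-p}$.

We use Levelt's theorem [BH, Section 3]. An irreducible pair in $\mathrm{GL}_r(\mathbb C)$ with $\operatorname{rank}(A-B)=1$ and prescribed characteristic polynomials exists exactly when these polynomials are coprime. The pair is then simultaneously conjugate to the pair of companion matrices.

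A companion matrix of finite order has no repeated eigenvalue. So the spectra of $A$ and $B$ are disjoint $r$-element sets
$$\mathcal A\subset\{t:t^p=\zeta\},\qquad \mathcal B\subset\{t:t^q=1\}.$$
They are closed under inversion, by orthogonality. They satisfy $\prod\mathcal A=-\prod\mathcal B$, because $\det AB^{-1}=-1$.

Conversely, any two such sets give an irreducible pair. By uniqueness, this pair is isomorphic to its dual. It therefore preserves a nondegenerate bilinear form, which is unique up to scale and hence symmetric or alternating. Since $\det AB^{-1}=-1$, the form is symmetric and $AB^{-1}$ is a reflection. So the points of rank $r$ correspond bijectively to these pairs of sets.

The product of an inversion-closed set is $-1$ if the set contains $-1$, and is $1$ otherwise. As $q$ is odd, the product condition says that $-1\in\mathcal A$. This forces $\zeta=(-1)^p$. There are then $P$ nonreal inverse pairs available for $\mathcal A$ and $Q$ for $\mathcal B$, with none in common.

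* If $r=2k+1$, then $\mathcal A$ consists of $-1$ and $k$ pairs, and $\mathcal B$ consists of $1$ and $k$ pairs.
* If $r=2k$, then $\mathcal A$ consists of $1$, $-1$ and $k-1$ pairs, which requires $p$ to be even. The set $\mathcal B$ consists of $k$ pairs.

This gives the stated counts. Vandermonde's identity gives the total.

### Reducedness

Put $R=R_{T_{p,q}}$. Take the free $R$-module on the arcs, with bilinear form $x$, and divide by the radical of this form. The resulting generators satisfy $e_k=e_i*e_j$ at each crossing. So $\rho(m_i)=s_{e_i}$ defines an action of the knot group by isometries.

Consider also the twisted action $m_i\mapsto-s_{e_i}$. Travelling along the knot shows that, for this action, every $e_i$ lies in the orbit of $e=e_1$, and the peripheral subgroup containing $m_1$ fixes $e$. Hence $z$ acts trivially in the twisted action. Since $z$ has linking number $pq$ with the knot, $\rho(z)=(-1)^p=\zeta$.

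Define $A$ and $B$ as before, so that $A=s_eB$. Put $b_j=e\cdot B^je$. Then $b_{j+q}=b_j=b_{-j}$.

The $b_j$ generate $R$. Indeed, let $R_0$ be the subalgebra they generate. The $R_0$-span of the vectors $B^je$ is invariant under $B$ and $s_e$, and hence under the knot group. It therefore contains every $e_i$, and the form takes values in $R_0$ on it.

In $R[[t^{-1}]]$ put
$$F=1+e\cdot B(t-B)^{-1}e,\qquad G=1+e\cdot A(t-A)^{-1}e.$$
From $A=s_eB$ and $B=s_eA$ we get
$$(t-A)(t-B)^{-1}e=Fe,\qquad (t-B)(t-A)^{-1}e=Ge.$$
So $FG=1$. Both $f=(t^q-1)F$ and $g=(t^p-\zeta)G$ are monic polynomials, and
$$f=t^q+b_1t^{q-1}+\dots+b_{q-1}t+1,\qquad fg=(t^p-\zeta)(t^q-1).$$

Consider a $\mathbb C$-algebra map $R\to\mathbb C[\varepsilon]/(\varepsilon^2)$. Write the images of $f$ and $g$ as $f_0+\varepsilon f_1$ and $g_0+\varepsilon g_1$. The only possible multiple root of $f_0g_0$ is a double root at $1$. The polynomial $f_0$ is palindromic, so it vanishes to even order at $1$. Hence $f_0$ and $g_0$ are coprime.

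Now $f_0g_1+f_1g_0=0$ and $\deg f_1<\deg f_0$, so $f_1=0$. Since the coefficients of $f$ generate $R$, every tangent space of $\operatorname{Spec}R$ at a complex point is zero. Thus $R$ is a finite product of copies of $\mathbb C$.

### Conclusion

By the counts above, a point of rank at least 5 exists exactly when $\min(p,q)\ge5$. A point of rank 4 exists exactly when $p$ is even and $\min(p,q)\ge4$. The remaining assertions of Theorem 3 follow from Theorem 2 and reducedness. ∎

**Comparison with [NS].** For $T_{4,5}$ the numbers of points of ranks $1,\dots,4$ are $1,2,2,1$. For $T_{5,6}$ the numbers of points of ranks $1,\dots,5$ are $1,2,4,2,1$. This recovers the six and ten points found in [NS], including their one and three ghost characters.

It also corrects a closing remark of [NS], on which their theorem does not depend. That remark says that the fibre over $(x_{12},x_{13})=(-2,1)\in F_2(T_{5,6})$ is empty. The Gram matrix of the five generating meridians at this point is the circulant with first row $(2,-2,1,1,-2)$. Its eigenvalues are $4\cos\theta\,(\cos\theta-1)$ for $\theta=2\pi j/5$, so it has rank 4. By Theorem 2 the fibre has two points.
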